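# Exact fluctuation-dissipation relation of the Heisenberg spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The remanent magnetization of the three-dimensional Heisenberg spin glass with random anisotropy is analyzed rigorously, in the limit of long waiting time followed by weak field. Uniformly in the observation time, it equals the correlation of the spin with one equilibrium observable. The fluctuation-dissipation plot therefore follows the equilibrium line down to the plateau, and then stays within an explicitly bounded distance of a straight line with effective temperature $T_{\rm eff}=q_{\rm EA}/(\chi_{\rm FC}-\chi_{\rm ZFC})\ge T$. Under two standard assumptions on the statics, this distance is at most that between Parisi's function and a one-step function. One-step replica-symmetry breaking then makes the "one-step-like" plot seen in simulation exactly straight.

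---

A spin glass (SG) quenched below its transition temperature $T_g$ ages: its relaxation over an observation time $t$ depends on the preceding waiting time $t_w$. The susceptibility $\chi$ and the autocorrelation $C$ obey the fluctuation-dissipation theorem (FDT) only at short $t$. The later departure is measured by the ratio $X$ in

$$T\,d\chi=-X\,dC ,\tag{1}$$

and $T_{\rm eff}=T/X$ serves as an effective temperature ($k_B=1$, $\beta=1/T$). Cugliandolo and Kurchan found in mean-field models that $X$ becomes a function of $C$ alone [1]. They related it to Parisi's function $x(q)$, the integral of the overlap distribution $P(q)$, which describes replica-symmetry breaking (RSB).

Kawamura simulated the three-dimensional (3D) Heisenberg SG with weak random anisotropy [2]. He found a nearly straight aging branch, with $T_{\rm eff}\simeq2T_g$ at all bath temperatures studied. He attributed it to one-step RSB, which was later also reported in applied fields [3]. The aging plot has since been examined further in experiment [4], and compared with finite-size statics in the Ising SG [5].

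Meanwhile, the step from one-step RSB to a straight plot has rested on dynamical hypotheses. Franz, Mézard, Parisi and Peliti derived $X=x$ for short-range systems from the equilibration of the free energy [6]. Besides stochastic stability, they assumed that $X$ depends only on $C$ and that linear response holds uniformly in time. Closest to the present work, Franz and Virasoro split the spin of a mean-field model into fast and slow parts [7]. They obtained a straight plot for the remanent magnetization, in the order of limits used below among others, from a quasi-equilibrium hypothesis and Onsager's regression postulate. The short-time branch follows from bounds on entropy production [8], but I know of no proof that fixes the aging branch of the ordinary two-time plot in this model.

In the present Letter I derive that branch for the Hamiltonian of ref. [2], with no added interaction and no hypothesis on the aging dynamics. The estimate is uniform in $t$, so it reaches the point $C=0$, which simulations can only extrapolate to. I do not prove that the statics of this model is one-step, and I do not compute $T_{\rm eff}/T_g$.

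The model consists of $N=L^3$ unit vectors on a periodic cubic lattice, with

$$\mathcal H=-\sum_{\langle ij\rangle}\mathbf S_i\cdot A_{ij}\mathbf S_j-h\sum_iS_i^z,\qquad A_{ij}^{\mu\nu}=J_{ij}\delta^{\mu\nu}+D_{ij}^{\mu\nu}.\tag{2}$$

Here $J_{ij}=\pm J$ with equal probability, and the entries of the symmetric matrix $D_{ij}$ are uniform in $[-D,D]$. I use only that the $A_{ij}$ are independent, identically distributed, bounded and symmetric in law under $A\to-A$. Each spin receives heat-bath updates at random times, at unit rate.

The system is quenched from infinite temperature to $T>0$ in the field $h$, and the field is removed after the time $t_w$. With $\mathbb E$ the average over all randomness, put

$$M(t)=\mathbb E\,S_0^z(t_w+t),\qquad C(t)=\mathbb E\,S_0^z(t_w)S_0^z(t_w+t),\qquad \chi(t)=\frac{M(0)-M(t)}h .\tag{3}$$

For a state isotropic on average, the correlation in ref. [2] is normalized as $3C$.

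The symbol Lim means that first $L,t_w\to\infty$ along any sequence, labelled by $n$, and then $h\to0$. I pass to subsequences on which the limits exist, and the results hold for every such choice. Define

$$c(t)={\rm Lim}\,C(t),\qquad c_0=c(0),\qquad q_{\rm EA}=c(\infty),$$

$$\chi_{\rm FC}={\rm Lim}\,\frac{M(0)}h,\qquad \chi_{\rm ZFC}=\beta(c_0-q_{\rm EA}),\qquad \bar x=\frac{T(\chi_{\rm FC}-\chi_{\rm ZFC})}{q_{\rm EA}} .\tag{4}$$

**Theorem.** *Suppose $q_{\rm EA}>0$.*

*(a) For each fixed $t$, ${\rm Lim}\,T\chi(t)=c_0-c(t)$.*

*(b) One has $0\le\bar x\le1$. There is a number $\Delta\ge0$, with $\Delta^2\le\bar x(1-\bar x)q_{\rm EA}$, such that*

$$\limsup_{\tau\to\infty}\ \limsup_{h\to0}\ \limsup_{n\to\infty}\ \sup_{t\ge\tau}\big|T\chi(t)-T\chi_{\rm FC}+\bar x\,C(t)\big|\le\Delta .\tag{5}$$

*(c) Under the static assumptions (U) and (S) stated below, $\bar x=1-\bar q/q_{\rm EA}$, where $\bar q$ is the mean overlap, and*

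$$\Delta^2\le\int_0^{c_0}[x(q)-x_1(q)]^2dq .\tag{6}$$

*Here $x_1(q)$ equals $\bar x$ for $q<q_{\rm EA}$ and $1$ for $q\ge q_{\rm EA}$.*

The proof begins with a gauge transformation, as in Ozeki's dynamical gauge theory [9]. Draw independent fair signs $\xi_i$, and set $\sigma_i=\xi_i\mathbf S_i$ and $B_{ij}=\xi_i\xi_jA_{ij}$. Then $B$ has the law of $A$ and is independent of $\xi$, and the field on site $i$ becomes $h\xi_i$. After $t_w$ the evolution of $\sigma$ does not involve $\xi$.

Let $\Pi_j^h$ be the heat-bath average over spin $j$, and $\Pi_j=\Pi_j^0$. The zero-field evolution operator is $P_t=\exp[t\sum_j(\Pi_j-1)]$. With $s=\sigma_0^z$,

$$M(t)=\mathbb E[\xi_0\,P_ts],\qquad C(t)=\mathbb E[s\,P_ts],\tag{7}$$

where all functions are evaluated at time $t_w$. The remanence thus depends on what the configuration reveals about the sign $\xi_0$.

Let $\delta_j(g)$ be the largest change of a function $g$ when only spin $j$ is changed. A change spreads only along chains of successive updates at neighboring sites. Counting these chains gives

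$$\sum_j\delta_j(P_tg)\le e^{6t}\sum_j\delta_j(g).\tag{8}$$

For the same reason $P_tg$ converges uniformly as $L\to\infty$, for fixed $t$ and local $g$ [10].

I first show, by Holley's method [11], that the free energy equilibrates. Write $K(\cdot\|\cdot)$ for relative entropy. Let $p$ be the law of $\sigma$ given $B,\xi$, and $\pi$ the Boltzmann law. Jensen's inequality gives

$$\frac d{dt}K(p\|\pi)\le-\sum_jK(p\|p\Pi_j^h)\equiv-\mathcal D .\tag{9}$$

Cut the lattice into boxes $\Lambda$ with sides between $\ell$ and $2\ell$. Deleting the bonds between boxes changes $\ln\pi$ by $O(N/\ell)$ and makes $\pi$ a product. Relative to a product law, the entropy $K$ is at most the sum of the conditional relative entropies of the factors, each given all the others. Hence

$$K(p\|\pi)\le O(N/\ell)+\sum_\Lambda K(p\|p\Pi_\Lambda^h),$$

where $\Pi_\Lambda^h$ resamples the whole box.

Within a box, the conditional Boltzmann weight is uniform up to a factor $e^{O(\ell^3)}$. The same product inequality and the Holley-Stroock comparison [11] therefore bound the last sum by $e^{O(\ell^3)}\mathcal D$. Initially $K=O(N)$, so by eq. (9), $\mathcal D=O(N/t_w)$ at some time before $t_w$. Since $K$ decreases, its value at $t_w$ satisfies

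$$\epsilon_n\equiv N^{-1}\mathbb EK(p\|\pi)\le O(1/\ell)+e^{O(\ell^3)}/t_w .\tag{10}$$

As $\ell$ is arbitrary, $\epsilon_n\to0$.

Let $\nu_n$ be the translation-invariant joint law of $(B,\xi,\sigma)$ at time $t_w$. Let $\mu_h$ be its weak limit on the infinite lattice, and $\mu_0$ the limit of $\mu_h$ as $h\to0$. I write $(\cdot,\cdot)_h$ and $\|\cdot\|_h$ for the scalar product and norm of $L^2(\mu_h)$.

The law $\mu_h$ is in local equilibrium:

$$\mu_h(g)=\mu_h(\Pi_j^hg).\tag{11}$$

To see this for a continuous local $g$, take a set $\Gamma$ of positive density whose sites are farther apart than the range of $g$. Given the other spins, $\pi$ makes those of $\Gamma$ independent. So $K(p\|\pi)$ dominates the sum over $j\in\Gamma$ of the relative entropies of $\sigma_j$, given the spins off $\Gamma$, with respect to the heat-bath law. These terms are $O(\epsilon_n)$ on average. Pinsker's inequality and translation invariance then give $\mathbb E[g-\Pi_j^hg]=O(\sqrt{\epsilon_n})$.

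Equation (11) passes to $h=0$, so $P_t$ is a self-adjoint contraction semigroup in $L^2(\mu_0)$ [10]. By the spectral theorem $P_ts$ converges in $L^2(\mu_0)$ as $t\to\infty$, and $c(t)=(s,P_ts)_0$ decreases to $q_{\rm EA}$.

I now turn to the response. Define the equilibrium estimate of the sign,

$$\varphi=\mu_h\big(\xi_0\,\big|\,B,\sigma,\{\xi_j\}_{j\ne0}\big).$$

The central claim is that, for every continuous function $f$ of $(B,\sigma,\{\xi_j\}_{j\ne0})$,

$$\limsup_{n\to\infty}\ \sup_u\big|\mathbb E[(\xi_0-f)u]\big|\le\|\varphi-f\|_h .\tag{12}$$

The supremum runs over *all* functions $u(B,\sigma)$ on the finite lattice with $|u|\le1$, however nonlocal.

Taking $u=P_ts$ and $f$ close to $\varphi$ shows that $M(t)$ is the correlation between $\varphi$ at time $t_w$ and $s$ at time $t_w+t$. This holds at finite field and uniformly in $t$. Exact response formulas ordinarily involve a derivative of the unknown off-equilibrium distribution [12]. Equation (12) replaces it by a fixed equilibrium observable.

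To prove eq. (12), let $\lambda$ be the product law with the true bond distribution, fair signs and uniform spins. With the partition function $Z$ normalized by the uniform spin law,

$$K(\nu_n\|\lambda)=N\epsilon_n-\beta\,\mathbb E\mathcal H-\mathbb E\ln Z .\tag{13}$$

The same identity holds for the marginal $\mu_\Lambda$ of $\mu_h$ on an isolated cube of side $\ell$, with a nonnegative term in place of $N\epsilon_n$. The energy and $\mathbb E\ln Z$ per site of the cube differ from their bulk limits by $O(1/\ell)$. Therefore

$$\limsup_nN^{-1}K(\nu_n\|\lambda)\le\ell^{-3}K(\mu_\Lambda\|\lambda)+O(1/\ell).\tag{14}$$

Now hide each sign independently with probability $\eta$, a device borrowed from coding theory [13]. Let primes denote the laws of the remaining data, including the list of hidden sites. Since $\lambda'$ is a product, $K(\cdot\|\lambda')$ is superadditive over disjoint cubes. It is also lower semicontinuous, so

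$$\liminf_nN^{-1}K(\nu_n'\|\lambda')\ge\ell^{-3}K(\mu_\Lambda'\|\lambda').\tag{15}$$

By the chain rule, an unprimed entropy minus the primed one is the entropy deficit of the hidden signs given the remaining data. A single sign of mean $a$ has the deficit

$$k(a)=\tfrac{1+a}2\ln(1+a)+\tfrac{1-a}2\ln(1-a).$$

Let $w$ be the mean of $\xi_0$ given the remaining data on the finite lattice. Let $\mathbb E'$ denote the average conditioned on $\xi_0$ being hidden.

On the finite lattice, the joint deficit is at least the sum of the single deficits, which is $N\eta\,\mathbb E'k(w)$. In the cube, the chain rule expresses it through deficits conditioned on only part of the information in the translates of $\varphi$. By convexity of $k$, it is at most $\ell^3\eta\,\mu_h(k(\varphi))$. Subtracting eq. (15) from eq. (14) and letting $\ell\to\infty$,

$$\limsup_n\mathbb E'k(w)\le\mu_h(k(\varphi)).\tag{16}$$

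Put $d(a,b)=k(a)-k(b)-(a-b)k'(b)$. Since $k''\ge1$, one has $d(a,b)\ge(a-b)^2/2$. Take first a local $f$ with $\max|f|<1$. Set $\hat f=f$ when all the signs on which $f$ depends are visible, and $\hat f=0$ otherwise. The first case has a probability $\theta$ that tends to $1$ as $\eta\to0$. Because $\hat f$ is a function of the remaining data,

$$\mathbb E'd(w,\hat f)=\mathbb E'k(w)-\theta\,\mathbb E[k(f)+(\xi_0-f)k'(f)].$$

The last average converges to $\mu_h(k(\varphi)-d(\varphi,f))$. Equation (16) thus gives

$$\limsup_n\mathbb E'd(w,\hat f)\le(1-\theta)\ln2+\mu_h(d(\varphi,f)).$$

On the other hand, $|\mathbb E[(\xi_0-f)u]|\le\mathbb E'|w-\hat f|+1-\theta$ for every $u$. Letting $\eta\to0$ bounds the left side of eq. (12) by $[2\mu_h(d(\varphi,f))]^{1/2}$.

This bound can be made arbitrarily small. It suffices to approximate $(1-\gamma)\varphi$ in $L^2$ by continuous local functions bounded by $1-\gamma$, and then let $\gamma\to0$. The triangle inequality now gives eq. (12) for every continuous $f$.

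Thermodynamics also limits the size of $\varphi$:

$$\|\varphi\|_h^2\le\beta h\,(\varphi,s)_h,\qquad\text{hence}\quad\|\varphi\|_h\le\beta h .\tag{17}$$

For the proof, reverse each sign independently with probability $\alpha$, keeping $B$ and $\sigma$ fixed. Call the reversal indicators $e_i$ and the resulting data $Y$. The signs remain fair and independent of $B$, and the mean energy rises by $2\alpha hNM(0)$. By eq. (13), $K(\nu_n\|\lambda)$ can fall by at most $N[\epsilon_n+2\alpha\beta hM(0)]$.

The fall equals the mutual information $I(\{e_i\};Y)$. Since the $e_i$ are independent, this is at least

$$N\,I(e_0;Y)\ge N\alpha\,K\big({\rm law}(Y\,|\,e_0=1)\,\big\|\,{\rm law}(Y)\big).$$

Restrict to a cube, let $n\to\infty$ and then $\alpha\to0$, and finally enlarge the cube. Lower semicontinuity gives $K(\tilde\mu_h\|\mu_h)\le2\beta h(\varphi,s)_h$, where $\tilde\mu_h$ is $\mu_h$ with $\xi_0$ reversed. The left side equals $2\mu_h(\varphi\,{\rm artanh}\,\varphi)\ge2\|\varphi\|_h^2$, which proves eq. (17). In particular $\chi_{\rm FC}$ is finite.

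The quasi-equilibrium branch is expected from ref. [8], and now follows quickly. For continuous $g(B,\sigma)$ put $\tilde g=g-\Pi_jg$. Apply eq. (11) and expand $\Pi_j^h$ to first order in $h$:

$$\mu_h(\xi_0\tilde g)=\beta h\,\mu_h\big(\xi_0\xi_j\,\Pi_j(\sigma_j^z\tilde g)\big)+O(h^2)\delta_j(g),$$

$$\beta h\,\mu_h(s\tilde g)=\beta h\,\mu_h\big(\Pi_j(s\tilde g)\big)+O(h^2)\delta_j(g).$$

For $j=0$ the leading terms agree. For $j\ne0$ the second vanishes. The first is then $O(h^2)\delta_j(g)$, because $\xi_0$ may be replaced by $\varphi$ and eq. (17) applies.

Now write $s-P_ts=\int_0^tdr\sum_j(1-\Pi_j)P_rs$ and sum these estimates using eq. (8). This gives

$$\mu_h\big((\xi_0-\beta hs)(s-P_ts)\big)=O(h^2e^{6t}),$$

which is part (a).

Next I show that the fast part of the spin is forgotten after a time $\tau$, uniformly in the later time. Let $\rho_r$ be the law of $\sigma(t_w+r)$ given $B$. Its entropy relative to the zero-field Boltzmann law is on average at most $N(\epsilon_n+2\beta h)$ at $r=0$. Equation (9) at zero field, translation invariance and Pinsker's inequality give, for every $j$,

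$$\int_0^\tau\mathbb E\|\rho_r-\rho_r\Pi_j\|_1\,dr\le[2\tau(\epsilon_n+2\beta h)]^{1/2}.\tag{18}$$

For $t\ge\tau$ put $g_r=P_r(s-P_\tau s)$, $u_r=P_{t-r}s$ and $F(r)=\mathbb E\rho_r(g_ru_r)$. Differentiation gives $F'(r)=\sum_j\mathbb E\rho_r(R_j)$, where

$$R_j=\Pi_j(g_ru_r)-g_ru_r+u_r\Pi_jg_r-g_r\Pi_ju_r .$$

One has $\Pi_jR_j=0$. Moreover, $R_j$ is unchanged when $g_r$ is replaced by $g_r-\Pi_jg_r$, so $|R_j|\le3\delta_j(g_r)$. Equations (8) and (18) then show that $F(\tau)-F(0)$ vanishes under Lim, uniformly in $t$.

Finally $F(\tau)^2\le\mathbb E\rho_\tau(g_\tau^2)$, which tends to $\|g_\tau\|_0^2$ because $\mu_0$ is stationary. Hence

$$\limsup_{h\to0}\limsup_{n\to\infty}\ \sup_{t\ge\tau}\big|\mathbb E[(s-P_\tau s)\,P_ts]\big|\le\|P_\tau s-P_{2\tau}s\|_0 ,\tag{19}$$

and the right side vanishes as $\tau\to\infty$.

The parametric plot can now be determined. Put $\psi=\varphi/\beta h$, and apply eq. (12) with

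$$f=\beta h\,[\,\bar xs+(1-\bar x)(s-P_\tau s)\,].$$

By eq. (7), the first term contributes $\bar xC(t)$ to $TM(t)/h$. By eq. (19), the second is negligible for $t\ge\tau$ with $\tau$ large. The error is at most $\|\psi-s+(1-\bar x)P_\tau s\|_h$.

As $h\to0$ and then $\tau\to\infty$, eq. (4) and part (a) give

$$(\psi,s)_h\to c_0-q_{\rm EA}+\bar xq_{\rm EA},\qquad(\psi,P_\tau s)_h\to\bar xq_{\rm EA},$$

$$\|s-(1-\bar x)P_\tau s\|_h^2\to c_0-q_{\rm EA}+\bar x^2q_{\rm EA}.$$

The squared error therefore tends to

$$\Delta^2\equiv\lim_{h\to0}\|\psi\|_h^2-(c_0-q_{\rm EA})-\bar x^2q_{\rm EA}.\tag{20}$$

This proves eq. (5). Equation (17) reads $\|\psi\|_h^2\le(\psi,s)_h$, and so $\Delta^2\le\bar x(1-\bar x)q_{\rm EA}$. Since $\Delta^2\ge0$, it follows that $0\le\bar x\le1$, which completes part (b).

Nothing has been assumed so far. To connect $\Delta$ with RSB, I need two properties of the equilibrium state along the chosen sequence of fields.

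(U) The law $\mu_h$ is also the limit of the finite-lattice equilibrium laws. This holds if $t_w$ exceeds the equilibration time. It also holds if the translation-invariant joint law of $(B,\xi,\sigma)$ minimizing the free energy is unique, a condition that excludes first-order coexistence but allows RSB.

(S) Overlaps are synchronized. Let $f$ be a continuous local function as in eq. (12), and let $v_i$ be the column vector formed by the translates of $f$ and $s$ to site $i$. As $L\to\infty$, the self-overlap $N^{-1}\sum_iv_iv_i^{\sf T}$ converges in probability to a constant matrix $G$. The overlap $N^{-1}\sum_iv_i(\sigma^1)v_i(\sigma^2)^{\sf T}$ of two equilibrium replicas converges in law to $Q(y)$. Here $y$ is uniform on $[0,1]$, and $Q(y)$ is symmetric, nonnegative and nondecreasing in the matrix order.

Property (S) is part of Parisi's scheme with any number of steps. Panchenko derived it from the Ghirlanda-Guerra form of stochastic stability [14]. For the present model I assume it.

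The entry $Q_{ss}(y)$ is the quantile function of the ordinary overlap of $z$ components in the field $h$. Let $x_h(q)$ be the corresponding distribution function. Its limit as $h\to0$ defines $x(q)$, $P(q)$ and the mean $\bar q$.

On a finite lattice in equilibrium, let $Z_\pm$ be the partition functions for $\xi_0=\pm1$. The mean of $\xi_0$ given all other variables is

$$\tanh\!\Big(\beta hs-\tfrac12\ln\frac{Z_+}{Z_-}\Big)=\beta h\,(s-\langle s\rangle)+O(h^2),$$

uniformly in $L$, where $\langle s\rangle$ is the thermal average. Represent $\langle s\rangle$ by a second replica and use (U) and (S). Up to an error $O(h)\|f\|_h$,

$$(\psi,f)_h=G_{fs}-\int_0^1Q_{fs}(y)\,dy=\int_{[0,1]}y\,dQ_{fs}(y).\tag{21}$$

In the last form I have set $Q(0^-)=0$ and $Q(1)=G$. This keeps $Q$ nondecreasing, since $Q(y)\le G$ by the Cauchy-Schwarz inequality.

Taking $f=s$ gives $T\chi_{\rm FC}=c_0-\bar q=\int_0^{c_0}x\,dq$. Hence $\bar x=1-\bar q/q_{\rm EA}$ and $\int x=\int x_1$. The formula for $\bar x$ needs only (U).

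For general $f$, the increments of $Q$ are nonnegative matrices, so

$$\Big(\int y\,dQ_{fs}\Big)^2\le G_{ff}\int y^2dQ_{ss}=\|f\|_h^2\int_0^{G_{ss}}x_h(q)^2dq .$$

Letting $f$ approach $\psi$, and then $h\to0$, gives $\lim\|\psi\|_h^2\le\int_0^{c_0}x^2dq$. By eq. (20),

$$\Delta^2\le\int_0^{c_0}(x^2-x_1^2)\,dq=\int_0^{c_0}(x-x_1)^2dq-2(1-\bar x)\int_{q_{\rm EA}}^{c_0}(1-x)\,dq .$$

The subtracted term is nonnegative, and part (c) is proved.

For one-step RSB of the kind invoked in ref. [2],

$$P(q)=x_0\,\delta(q)+(1-x_0)\,\delta(q-q_{\rm EA}),$$

the theorem gives $\bar x=x_0$ and $\Delta=0$. The aging branch is then exactly

$$\chi=\chi_{\rm FC}-\frac C{T_{\rm eff}},\qquad T_{\rm eff}=\frac T{x_0}=\frac{q_{\rm EA}}{\chi_{\rm FC}-\chi_{\rm ZFC}} .\tag{22}$$

On each finite lattice $C(t)\to0$ as $t\to\infty$, by ergodicity and spin-reversal symmetry. The uniformity in $t$ thus extends eq. (22) over the whole branch, and the limiting plot meets $C=0$ with a nonzero tangent. If $x(q)$ is only close to a step, eq. (6) bounds the departure from a straight line.

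Two further consequences need neither (U) nor (S). First, if $\chi_{\rm FC}=\chi_{\rm ZFC}$, then $\bar x=\Delta=0$ and the entire aging branch is flat. A sloping branch can therefore survive the limit only if $\chi_{\rm FC}>\chi_{\rm ZFC}$. Under (U) this means $\bar q<q_{\rm EA}$, the signature of RSB.

Second, the proofs of eqs. (12) and (19) use nothing about the evolution after $t_w+\tau$, except that it is independent of $\xi$. Equation (5) therefore remains true, with the same $\bar x$ and $\Delta$, if the bath temperature is changed arbitrarily after that time. The slope is set by the temperature at which the system waited.

Let me compare these results with simulation and experiment. If the estimate $T_{\rm eff}\simeq2T_g$ of ref. [2] reflects the limit studied here, the central peak of a one-step $P(q)$ must have weight $x_0\simeq T/2T_g$. This is about $0.36$ at $T=0.15J$, and can be tested in equilibrium. The theorem does not make $T_{\rm eff}$ independent of the waiting temperature, and Hérisson and Ocio did not find such independence in CdCr$_{1.7}$In$_{0.3}$S$_4$ [4].

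The protocol and the order of limits should be kept in mind. The field is applied as in the experiment of ref. [4], but here $C$ is taken from the same run as $M$, and $t_w\to\infty$ precedes $h\to0$. Reference [2] aims at the opposite order, with a zero-field-cooled response and $C$ from a separate zero-field run. The two plots agree if linear response is uniform in time, which I have not shown. Nor do I claim that a straight plot implies one-step RSB.

In summary, I have proved that the long-time remanence of the 3D Heisenberg SG is the correlation of the spin with a fixed equilibrium observable. Its aging plot stays within a bounded distance of a line with $T_{\rm eff}=q_{\rm EA}/(\chi_{\rm FC}-\chi_{\rm ZFC})\ge T$. Under (U) and (S), that distance is controlled by Parisi's function and vanishes for one-step RSB. Whether the equilibrium state of this model is one-step remains open.

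---

[1] L. F. Cugliandolo and J. Kurchan, Phys. Rev. Lett. **71**, 173 (1993); J. Phys. A **27**, 5749 (1994).

[2] H. Kawamura, Phys. Rev. Lett. **90**, 237201 (2003); cond-mat/0212591.

[3] D. Imagawa and H. Kawamura, Phys. Rev. Lett. **92**, 077204 (2004); cond-mat/0310348.

[4] D. Hérisson and M. Ocio, Phys. Rev. Lett. **88**, 257202 (2002); Eur. Phys. J. B **40**, 283 (2004); cond-mat/0403112.

[5] M. Baity-Jesi *et al.*, Proc. Natl. Acad. Sci. USA **114**, 1838 (2017); arXiv:1610.01418.

[6] S. Franz, M. Mézard, G. Parisi and L. Peliti, Phys. Rev. Lett. **81**, 1758 (1998); J. Stat. Phys. **97**, 459 (1999).

[7] S. Franz and M. A. Virasoro, J. Phys. A **33**, 891 (2000); cond-mat/9907438.

[8] L. F. Cugliandolo, D. S. Dean and J. Kurchan, Phys. Rev. Lett. **79**, 2168 (1997).

[9] Y. Ozeki, J. Phys. A **28**, 3645 (1995); cond-mat/9612225.

[10] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985), Chaps. I, II and IV.

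[11] R. Holley, Commun. Math. Phys. **23**, 87 (1971); R. Holley and D. Stroock, J. Stat. Phys. **46**, 1159 (1987).

[12] G. S. Agarwal, Z. Phys. **252**, 25 (1972).

[13] See, e.g., A. Montanari, Eur. Trans. Telecommun. **19**, 385 (2008).

[14] D. Panchenko, Ann. Probab. **46**, 865 (2018); arXiv:1512.04441.
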